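\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newcommand{\REAL}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Coresets for Dimensionality Reduction Using a Single Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that every $n\times d$ matrix has
$O(k/\eps^2)$ scaled rows whose sum of squared distances to each $k$-dimensional
subspace is within a factor of $1\pm\eps$ of that of the whole matrix. The proof
gives the explicit bound $4(k+1)/\eps^2$. The squared weights are defined as a
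maximizer of one function: a product of two elementary symmetric polynomials of
degree $k+1$, discounted by a fixed factor for each row in use. The approximation
holds because the maximum is positive. The size bound holds because reweighting,
deleting or inserting a single row cannot improve it. No splitting of the input
by its singular values, iterative construction, or earlier sparsification theorem
is needed.
\end{abstract}

%======================================================================
\section{Introduction}

Low-rank approximation and many of its constrained variants look for a
$k$-dimensional subspace that is close to $n$ given points in $\REAL^d$, where
closeness is measured by the sum of squared distances. A coreset is a small set
of scaled input points that approximates this sum for all subspaces at once. It
can replace the input in any of these problems, and its points are as sparse as
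the input points. Below, a $k$-subspace is a linear subspace of dimension $k$.

\begin{definition}[$(\eps,k)$-Coreset]\label{def:coreset}
Let $A\in\REAL^{n\times d}$ have rows $a_1,\dots,a_n$, and let
$w\in[0,\infty)^n$. The collection $C=\{w_ia_i\mid w_i>0\}$ is an
$(\eps,k)$-coreset for $A$ if every $k$-subspace $S$ of $\REAL^d$ satisfies
\[
\Big|\sum_i \dist(a_i,S)^2-\sum_i \dist(w_ia_i,S)^2\Big|
\le\eps\sum_i\dist(a_i,S)^2 .
\]
Its size $|C|$ is $\norm{w}_0$, the number of non-zero weights.
\end{definition}

The main theorem of Feldman, Volkov and Rus~\cite{FVR15} states that size
$O(k/\eps^2)$ is always enough, whatever $n$ and $d$ are. We prove it in the
following form.

\begin{theorem}\label{thm:main}
Let $A\in\REAL^{n\times d}$, let $\eps\in(0,1]$, and let $k\ge1$ be an integer.
Then $A$ has an $(\eps,k)$-coreset of size at most $4(k+1)/\eps^2$.
\end{theorem}

%----------------------------------------------------------------------
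\subsection{Why Another Proof?}

The proofs that we know treat two difficulties with separate machinery.

\textbf{Linear size.}
For $k=d-1$ the theorem is the spectral sparsification theorem of Batson,
Spielman and Srivastava (BSS)~\cite{BSS12}, so every proof must include or quote
a proof of that result. Independent sampling loses a logarithm. BSS avoid the
loss by adding one row at a time, while moving two barriers and controlling two
potentials.

\textbf{Independence of $d$.}
To replace $d$ by $k$, one splits $A$ into its top singular directions (the head)
and the rest (the tail), and scales the two parts differently. The error then has
a head term, a tail term and a cross term, each with its own estimate. Since the
tail may have any rank, the BSS theorem must itself be strengthened before it
applies.

%----------------------------------------------------------------------
\subsection{Our contribution}

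\textbf{A maximizer in place of a process.}
In Section~\ref{sec:max} we maximize one explicit function of the weights.
Changing a single weight multiplies it by a quadratic, apart from the discount.
Three observations about this quadratic, summed over the rows, bound the size.
Applied to the determinant, this already proves the BSS theorem with $4d/\eps^2$
rows.

\textbf{A polynomial in place of the head and the tail.}
The dimension enters that argument only as the degree of the determinant. In
Section~\ref{sec:red} we use the sum of the principal minors of order $k+1$
instead. Its degree is $k+1$, and it certifies the coreset property for all
$k$-subspaces with no loss in $\eps$.

\textbf{Prerequisites.}
The proof of Theorem~\ref{thm:main} uses basic linear algebra, compactness and
Rolle's theorem. Section~\ref{sec:impl}, which is not needed for the theorem,
turns the proof into a deterministic algorithm.

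%----------------------------------------------------------------------
\subsection{Related Work}

\textbf{Coresets.}
The bound $O(k/\eps^2)$ was obtained by Cohen, Elder, Musco, Musco and
Persu~\cite[Theorem~15]{CEMMP15}. They combine a head--tail reduction with a
stable rank version of BSS, which Cohen, Nelson and Woodruff~\cite{CNW16} prove
by modifying the barrier argument. Musco and Musco~\cite{MM20} simplified the
reduction. This is the simplest earlier route that we know. The argument
of~\cite{FVR15} follows a head--tail reduction with the Frank--Wolfe algorithm;
its conference version~\cite{FVR16} gives size $O(k^2/\eps^2)$.

\textbf{Sparsifiers.}
Later proofs of the BSS bound use rounds of partial
coloring~\cite{RR20,LWZ25,RR26,Vau26}. Among them, Reis and Rothvoss~\cite{RR26}
also work with the determinant of a slack matrix, and their method rests on
homogeneity and on convexity in each separate weight. The result closest to our
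Theorem~\ref{thm:max} is due to Saunderson~\cite[Corollary~1.6]{Sau25}. He
extends the barrier method to the cone of any hyperbolic polynomial of degree
$r$, and obtains $\lceil4r/\eps^2\rceil$ terms. The polynomials that we use are
hyperbolic, so for them Theorem~\ref{thm:max} is essentially a special case of
his result, and our contribution is its proof.

\textbf{Determinant maximization.}
Studying a determinant maximizer through changes of single weights is classical
in optimal design~\cite{KW60}; see~\cite{MSTX19} for local search.
Friedland~\cite{Fri26} develops a variational approach to sparsification in
convex geometry, with determinant and inverse-trace objectives. We have not seen
the discounted product~\eqref{eq:F} elsewhere.

\textbf{Symmetric polynomials.}
The cones $\Gamma_r$ of Section~\ref{sec:red} are G\aa rding's~\cite{Gar59}. The
properties that we need are standard in the study of Hessian
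equations~\cite{CNS85,LT94}, and we prove them for completeness. Elementary
symmetric polynomials appear in low-rank approximation through volume
sampling~\cite{DRVW06,GS12}, and comparison of matrices by sums of smallest
eigenvalues appears in~\cite{IMOR20}. We are not aware of an earlier use of
$\Gamma_{k+1}$ to obtain the coresets of Definition~\ref{def:coreset}.

%======================================================================
\section{Sparse Weights from a Maximization}\label{sec:max}

\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$ and treat each $a_i$ as a column vector. For
symmetric matrices, $G\bullet H=\tr(GH)$, so that $G\bullet aa^T=a^TGa$. Let
$M=\sum_ia_ia_i^T$. It is convenient to work with the squared weights
$u_i=w_i^2$. The upper and lower \emph{slacks} of $u\in[0,\infty)^n$ are
\[
U(u)=\sum_i(1+\eps-u_i)\,a_ia_i^T,\qquad
L(u)=\sum_i(u_i-1+\eps)\,a_ia_i^T .
\]
Both equal $\eps M$ when $u=(1,\dots,1)$.

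The next definition lists the properties of the determinant that the argument
uses. The matrix $G_H$ plays the role of $H^{-1}$.

\begin{definition}\label{def:detlike}
A continuous function $p\ge0$ on the symmetric $d\times d$ matrices is
\emph{determinant-like of degree $r$} if, whenever $p(H)>0$, we have $\tr H>0$
and there is a positive definite matrix $G_H$ such that
\begin{align}
G_H\bullet H&=r,\label{eq:euler}\\
p(H+t\,aa^T)&=p(H)\cdot\max\{0,\;1+t\,a^TG_Ha\}
\qquad\text{for all }a\in\REAL^d,\ t\in\REAL.\label{eq:update}
\end{align}
\end{definition}

\begin{theorem}\label{thm:max}
Let $a_1,\dots,a_n\in\REAL^d$ be non-zero, let $\eps\in(0,1]$, and let $p$ be
determinant-like of degree $r$ with $p(\eps M)>0$. Then there is
$u\in[0,\infty)^n$ with $\norm{u}_0\le4r/\eps^2$ such that $p(U(u))>0$ and
$p(L(u))>0$.
\end{theorem}

\begin{proof}
Put $\delta=\eps/2$, and let $u$ maximize
\begin{equation}\label{eq:F}
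F(u)=p(U(u))\cdot p(L(u))\cdot(1-\delta^2)^{\norm{u}_0}
\end{equation}
over $[0,\infty)^n$. A maximizer exists: $F$ is upper semicontinuous, since
$\norm{u}_0$ can only drop in a limit, and $F$ vanishes outside the bounded set
where $\tr U(u)>0$. As $F(u)\ge F(1,\dots,1)>0$, the function $p$ is positive at
both $U=U(u)$ and $L=L(u)$. It remains to bound $\norm{u}_0$.

Let $x_i=a_i^TG_Ua_i>0$ and $y_i=a_i^TG_La_i>0$, and define
\[
g_i(t)=(1-tx_i)(1+ty_i).
\]
At least one of the two factors is positive. So, by~\eqref{eq:update}, adding $t$
to $u_i$ multiplies $p(U)p(L)$ by $\max\{0,g_i(t)\}$. The concave quadratic $g_i$
has its maximum at
\begin{equation}\label{eq:vertex}
t_i=\frac{y_i-x_i}{2x_iy_i},\qquad\text{with}\qquad
g_i(t_i)=\frac{(x_i+y_i)^2}{4x_iy_i}=\frac1{1-s_i^2},
\qquad\text{where}\qquad s_i=\frac{y_i-x_i}{y_i+x_i}.
\end{equation}
None of the following three changes can increase $F$.

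\textbf{Reweighting a row:}
If $u_i>0$, a small $t$ of either sign leaves $\norm{u}_0$ unchanged. Hence
$g_i'(0)=0$, that is, $x_i=y_i$.

\textbf{Deleting a row:}
If $u_i>0$, then $t=-u_i$ lowers $\norm{u}_0$ by one. Hence
$1-\delta^2\ge g_i(-u_i)=1-u_i^2x_i^2$, that is, $u_ix_i\ge\delta$. These two
observations give
\begin{equation}\label{eq:T}
T:=\sum_iu_ix_i=\sum_iu_iy_i\ \ge\ \delta\norm{u}_0 .
\end{equation}

\textbf{Inserting a row:}
If $y_i>x_i$, then $t=t_i$ is positive and raises $\norm{u}_0$ by at most one.
Hence $(1-\delta^2)g_i(t_i)\le1$, that is, $s_i\le\delta$. This last inequality
is trivial if $y_i\le x_i$. Therefore
\begin{equation}\label{eq:insert}
(1-\delta)y_i\le(1+\delta)x_i\qquad\text{for every }i\in[n].
\end{equation}

\textbf{Summing over the rows:}
By~\eqref{eq:euler} we have $G_U\bullet U=G_L\bullet L=r$, which reads
\[
(1+\eps)\sum_ix_i=T+r,\qquad(1-\eps)\sum_iy_i=T-r .
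\]
Summing~\eqref{eq:insert} over $i$ and multiplying by $1-\eps^2\ge0$ thus gives
\[
(1-\delta)(1+\eps)(T-r)\le(1+\delta)(1-\eps)(T+r),
\]
which simplifies to $(\eps-\delta)T\le(1-\eps\delta)r$. Since
$\eps-\delta=\delta$, we get $T\le r/\delta$. By~\eqref{eq:T},
$\norm{u}_0\le r/\delta^2=4r/\eps^2$.
\end{proof}

%----------------------------------------------------------------------
\subsection{Warm up: coresets for hyperplanes}

Let $p(H)=\det H$ if $H$ is positive definite, and $p(H)=0$ otherwise. This
function is determinant-like of degree $d$, with $G_H=H^{-1}$. Indeed,
for $b=H^{-1/2}a$ we have $H+t\,aa^T=H^{1/2}(I+t\,bb^T)H^{1/2}$, and the middle
factor has eigenvalues $1,\dots,1$ and $1+t\,a^TH^{-1}a$. Theorem~\ref{thm:max}
then yields the BSS theorem, which is the case $k=d-1$.

\begin{corollary}[\cite{BSS12}]
If $M$ is positive definite and $\eps\in(0,1]$, there is $u\in[0,\infty)^n$ with
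$\norm{u}_0\le4d/\eps^2$ and
$(1-\eps)M\prec\sum_iu_ia_ia_i^T\prec(1+\eps)M$.
\end{corollary}

%======================================================================
\section{Reduction from Coresets to a Polynomial of Degree $k+1$}\label{sec:red}

For a smaller $k$ the slacks need not be positive definite. It is enough that the
$d-k$ smallest eigenvalues of each have a non-negative sum. We now show that a
determinant-like function of degree $k+1$ enforces this.

\textbf{Notation.}
For a real vector $\lambda$, the elementary symmetric polynomials $e_j(\lambda)$
are defined by $\prod_l(1+\lambda_lt)=\sum_{j\ge0}e_j(\lambda)t^j$. We write
$\lambda^{-l}$ for $\lambda$ with its $l$th entry removed. For a symmetric matrix
$H$ with eigenvalues $\lambda$, counted with multiplicity, put
$e_j(H)=e_j(\lambda)$. This is the coefficient of $t^j$ in $\det(I+tH)$, that is,
the sum of the principal minors of $H$ of order $j$. For $r\in[d]$ let
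\[
\Gamma_r=\{H\mid e_1(H)>0,\dots,e_r(H)>0\},\qquad
p_r(H)=\begin{cases}e_r(H)&\text{if }H\in\Gamma_r,\\0&\text{otherwise.}\end{cases}
\]

We use a weak form of Newton's inequalities: for every real vector $\lambda$ and
every $j\ge1$,
\begin{equation}\label{eq:newton}
e_{j-1}(\lambda)\,e_{j+1}(\lambda)\le e_j(\lambda)^2 .
\end{equation}
To recall the proof, let $h$ be the $(j-1)$th derivative of
$\prod_l(1+\lambda_lt)$. By Rolle's theorem, $h$ is constant or has only real
roots $\rho$. Hence $hh''-(h')^2=-h^2\sum_\rho(t-\rho)^{-2}\le0$ away from the
roots, and by continuity $hh''\le(h')^2$ on all of $\REAL$. At $t=0$ this says
$e_{j-1}e_{j+1}\le\frac{j}{j+1}e_j^2$.

\begin{claim}\label{claim:cone}
Let $r\in[d]$.
\begin{enumerate}
\item[(i)] If $H\in\Gamma_r$ and at most $r-1$ of its eigenvalues are discarded,
then the remaining ones have a positive sum.
\item[(ii)] The function $p_r$ is determinant-like of degree $r$.
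\end{enumerate}
\end{claim}

\begin{proof}
\textbf{Discarding an eigenvalue:}
Suppose that $e_1(\lambda),\dots,e_r(\lambda)>0$, and let $\mu=\lambda^{-l}$.
From $e_j(\lambda)=e_j(\mu)+\lambda_le_{j-1}(\mu)$ and~\eqref{eq:newton},
\[
e_j(\lambda)e_j(\mu)-e_{j+1}(\lambda)e_{j-1}(\mu)
=e_j(\mu)^2-e_{j+1}(\mu)e_{j-1}(\mu)\ge0 .
\]
So for $1\le j<r$, if $e_{j-1}(\mu)$ is positive then so is $e_j(\mu)$. Starting
from $e_0=1$ we obtain
\begin{equation}\label{eq:drop}
e_j(\lambda^{-l})>0\qquad\text{for }j=0,\dots,r-1 .
\end{equation}
Thus discarding an entry preserves the hypothesis with $r-1$ in place of $r$.
After at most $r-1$ such steps $e_1$ is still positive, which proves~(i).

\textbf{Continuity:}
On $\Gamma_r$ the ratios $e_1/e_0,\dots,e_r/e_{r-1}$ are positive and,
by~\eqref{eq:newton}, non-increasing. The geometric mean of the first $j$ of them
is therefore at least that of all $r$, that is, $e_j^{1/j}\ge e_r^{1/r}$ for
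$j\in[r]$. At a boundary point of the open set $\Gamma_r$ one of
$e_1,\dots,e_r$ vanishes, and hence so does $e_r$. It follows that $p_r$ is
continuous.

\textbf{Rank-one updates:}
Let $H\in\Gamma_r$, so that $\tr H=e_1(H)>0$. Work in an orthonormal basis in
which $H=\diag(\lambda)$, and put
\[
G_H=\frac1{e_r(\lambda)}\,
\diag\big(e_{r-1}(\lambda^{-1}),\dots,e_{r-1}(\lambda^{-d})\big).
\]
This matrix is positive definite by~\eqref{eq:drop}. The sum
$\sum_l\lambda_le_{r-1}(\lambda^{-l})$ counts every monomial of $e_r(\lambda)$
exactly $r$ times, which gives~\eqref{eq:euler}. The principal minor of
$H+t\,aa^T$ on a set $J\subseteq[d]$ equals
$\prod_{j\in J}\lambda_j+t\sum_{l\in J}a(l)^2\prod_{j\in J\setminus\{l\}}\lambda_j$,
where $a(l)$ is the $l$th coordinate of $a$. Summing over $|J|=r$,
\[
e_r(H+t\,aa^T)=e_r(H)\,(1+t\,a^TG_Ha).
\]
If the last factor is not positive, then $H+t\,aa^T\notin\Gamma_r$. If it is
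positive, then $e_r$ is positive on the whole segment from $H$ to $H+t\,aa^T$.
This segment then misses the boundary of $\Gamma_r$, and so stays in $\Gamma_r$.
In both cases~\eqref{eq:update} holds, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Zero rows can be given weight zero, so assume that all the rows are non-zero. Let
$r=\min\{k+1,\rank A\}$. The matrix $\eps M$ is positive semidefinite of rank at
least $r$, so it lies in $\Gamma_r$. By Theorem~\ref{thm:max} and
Claim~\ref{claim:cone}(ii), there is $u\in[0,\infty)^n$ with
$\norm{u}_0\le4(k+1)/\eps^2$ whose slacks $U$ and $L$ lie in $\Gamma_r$. Put
$w_i=\sqrt{u_i}$.

Let $S$ be a $k$-subspace and let $Q$ be the orthogonal projection onto
$S^\perp$. Then $\dist(a_i,S)^2=Q\bullet a_ia_i^T$ and
$\dist(w_ia_i,S)^2=u_i\,Q\bullet a_ia_i^T$. So the inequality of
Definition~\ref{def:coreset} says exactly that $Q\bullet H\ge0$ for both $H=U$
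and $H=L$.

Suppose that $r=k+1$. In an orthonormal eigenbasis of $H$ we have
$Q\bullet H=\sum_lQ_{l,l}\lambda_l$, where the numbers $Q_{l,l}$ lie in $[0,1]$
and sum to $d-k$. Hence $Q\bullet H$ is at least the sum of the $d-k$ smallest
eigenvalues of $H$, which is positive by Claim~\ref{claim:cone}(i).

Otherwise $r=\rank A$, and $H$, being a linear combination of the matrices
$a_ia_i^T$, has at most $r$ non-zero eigenvalues. Discarding all of them but one
in Claim~\ref{claim:cone}(i) shows that each is positive. So $H$ is positive
semidefinite, and again $Q\bullet H\ge0$.
\end{proof}

%----------------------------------------------------------------------
\subsection{Implementation}\label{sec:impl}

The proof compared the maximizer only with vectors that differ from it in one
entry. A local search therefore suffices, at the price of a larger constant.
Algorithm~\ref{alg} accepts only changes that gain a fixed factor, and it squares
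the discount so that a deletion can pass this threshold.

\begin{algorithm}[ht]
\caption{$\textsc{Local-Coreset}(A,k,\eps)$}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} a matrix $A$ with non-zero rows $a_1,\dots,a_n$, an
integer $k\ge1$, and $\eps\in(0,1]$
\STATE {\bfseries Output:} the weights $w\in[0,\infty)^n$ of an
$(\eps,k)$-coreset
\STATE $r\gets\min\{k+1,\rank A\}$, \ $\delta\gets\eps/8$, \
$q\gets1-\delta^2$, \ $u\gets(1,\dots,1)$
\STATE Let $\tilde F(u)$ denote $p_r(U(u))\cdot p_r(L(u))\cdot q^{2\norm{u}_0}$
\REPEAT
\STATE Compute $x_i,y_i,t_i$ for every $i\in[n]$, as in the proof of
Theorem~\ref{thm:max}
\STATE List the changes $u_i\gets0$ (if $u_i>0$) and $u_i\gets u_i+t_i$ (if
$u_i+t_i>0$), for $i\in[n]$
\STATE If some listed change multiplies $\tilde F$ by more than $1/q$, apply one
such change
\UNTIL{no change was applied}
\STATE {\bfseries return} $w=(\sqrt{u_1},\dots,\sqrt{u_n})$
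\end{algorithmic}
\end{algorithm}

To count the iterations, and only for this, we quote G\aa rding's
theorem~\cite{Gar59} (see also~\cite{CNS85}): the set $\Gamma_r$ is convex, and
$e_r^{1/r}$ is concave on it.

\begin{claim}
Algorithm~\ref{alg} applies at most $2n$ changes and returns an
$(\eps,k)$-coreset of size at most $80(k+1)/\eps^2$. Each iteration takes
$O(kd^3+nd^2)$ arithmetic operations.
\end{claim}

\begin{proof}
The value $\tilde F(u)$ starts positive and increases. Hence both slacks stay in
$\Gamma_r$, and the output is an $(\eps,k)$-coreset as in the proof of
Theorem~\ref{thm:main}.

\textbf{Bound on the time:}
Since $U+L=2\eps M$, concavity and the inequality of arithmetic and geometric
means give $p_r(U)p_r(L)\le p_r(\eps M)^2$. So
$\tilde F(u)\le q^{-2n}\tilde F(1,\dots,1)$, which allows at most $2n$ changes.
To find $G_H$, use the Faddeev--LeVerrier recurrence
\[
N_1=I,\qquad e_j(H)=(N_j\bullet H)/j,\qquad N_{j+1}=e_j(H)I-HN_j .
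\]
In an eigenbasis of $H$ the matrix $N_j$ is diagonal with entries
$e_{j-1}(\lambda^{-l})$, so $G_H=N_r/e_r(H)$. This takes $O(kd^3)$ operations.
The slacks and all the $x_i,y_i$ take $O(nd^2)$ more, after which each listed
change is tested in $O(1)$ operations using $g_i$.

\textbf{Bound on the size:}
Consider the final $u$, with $s_i$ as in~\eqref{eq:vertex}. If $s_i>0$, the
change by $t_i$ was listed and rejected, so $q^2/(1-s_i^2)\le1/q$ and
$s_i^2\le1-q^3\le3\delta^2$. Hence $s_i\le2\delta$ for every $i$.

Put $z_i=u_i(x_i+y_i)$, and suppose that $u_i>0$. The deletion was rejected, so
$g_i(-u_i)\le q<g_i(0)$. By concavity $t_i>-u_i$. So the change by $t_i$, which
keeps $\norm{u}_0$ fixed, was also listed and rejected, giving $|s_i|\le\delta$.
Therefore
\[
\delta^2\le1-g_i(-u_i)=s_iz_i+u_i^2x_iy_i\le\delta z_i+z_i^2/4,
\]
which forces $z_i\ge4\delta/5$.

Let $Z=\sum_iz_i$. Subtracting the identities $G_U\bullet U=r$ and
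$G_L\bullet L=r$ gives
$Z=(1+\eps)\sum_ix_i+(1-\eps)\sum_iy_i\le2\sum_i(x_i+y_i)$. Adding them gives
\[
2r=\sum_i(\eps-s_i)(x_i+y_i)+\sum_is_iz_i
\ \ge\ 6\delta\cdot\frac Z2-\delta Z=2\delta Z .
\]
Thus $\norm{u}_0\le5Z/(4\delta)\le5r/(4\delta^2)=80r/\eps^2$.
\end{proof}

%======================================================================
\section{Conclusion}

With $p=p_r$ and $r=\min\{k+1,\rank A\}$, every maximizer of~\eqref{eq:F} gives
an $(\eps,k)$-coreset of at most $4(k+1)/\eps^2$ input rows. The size is
independent of $d$ because the counting argument sees only the degree of the
polynomial. The local search version uses polynomially many arithmetic
operations, but we make no claim that it is faster than the existing
constructions.

%======================================================================
\end{document}
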